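\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the central-limit theorems\\ for pivotal sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Ordered pivotal sampling draws a fixed-size sample with prescribed inclusion probabilities through a succession of duels. Chauvet (2015) proved by martingale methods that the Horvitz-Thompson estimator is asymptotically normal under this design. We give a short, self-contained proof. The moment generating function is a product with one factor per sampled unit, and each factor is built from arithmetic and harmonic means. These means cannot leave a fixed disc of the complex plane, so normality follows from Cauchy's inequality and a truncation. Both the design-based and the model-assisted theorems are obtained with no additional assumption.
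\end{abstract}

\section{Introduction} \label{sec:intro}

\noindent In ordered pivotal sampling (Deville and Till\'e, 1998; Srinivasan, 2001), the units of a finite population are examined one after the other, and each newcomer meets the only earlier unit whose fate is still open. The design coincides with Deville's systematic sampling (Chauvet, 2012), and it is more efficient than sampling with replacement (Chauvet and Ruiz-Gazen, 2017). Chauvet (2015) established the asymptotic normality of the Horvitz-Thompson estimator, first for a fixed population and then under a super-population model. The design-based theorem also appears in Chauvet and Le Gleut (2021), and Chauvet (2019) transfers it to Chromy's procedure. \\

\noindent The proof in Chauvet (2015), which is the only one we know of, applies a martingale central-limit theorem. Most of its length goes into bounding the fourth moments of the increments and the variance of the sum of their conditional variances. Both bounds require following an undecided unit through the successive microstrata. We need neither of these bounds, nor any limit theorem other than L\'evy's continuity theorem. Instead, an induction of a few lines factorizes the moment generating function, and this controls all the cumulants at once. \\

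\noindent Deducing normality from a bounded holomorphic logarithm of a generating function is a classical idea, see Iagolnitzer and Souillard (1979), Bryc (1993) and Lebowitz et al.\ (2016). For pivotal sampling, the absence of zeros is already implied by the strong Rayleigh property (Br\"and\'en and Jonasson, 2012). The works closest to ours in method are those of Ghosh et al.\ (2017) and Michelen and Sahasrabudhe (2019), who derive from this property the joint normality of a fixed number of counts. Cumulants also underlie the limit theorem of Loonis and Mary (2019) for determinantal designs. None of these results is used below. Our contribution is to observe that an explicit product gives the required bound directly, and that a truncation then covers the full assumptions of Chauvet (2015). \\

\noindent Section \ref{sec:nota} fixes the notation. Section \ref{sec:ops} describes the algorithm, and gives its generating function and its variance. The design-based theorem is proved in Section \ref{sec:tcl} and the model-assisted theorem in Section \ref{sec:model}. Section \ref{sec:conc} comments on the assumptions.

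\section{Notation} \label{sec:nota}

\noindent The population is $U=\{1,\ldots,N\}$. The inclusion probabilities satisfy $0<\pi_k<1$, their maximum is $\pi_M$, and their sum is the integer $n$. Probabilities equal to $1$ are excluded by the assumptions of both theorems. As in Chauvet (2015), limits are taken along a sequence of populations with $n \to \infty$. The index of the sequence is suppressed, and constants do not depend on it. \\

\noindent Let $S$ be the sample, $I_k$ the indicator of $\{k \in S\}$, and $\pi_{kl}=E(I_kI_l)$. Put
\[
d_k=\pi_k(1-\pi_k), \qquad \Delta_{kl}=\pi_k\pi_l-\pi_{kl} \quad (k \neq l).
\]
The Horvitz-Thompson estimator of $t_y=\sum_{k \in U} y_k$ is $\hat t_{y\pi}=\sum_{k \in S}\check y_k$, where $\check y_k=y_k/\pi_k$. For a fixed vector $x \in \mathbb{R}^N$, we write
\[
Z(x)=\frac{1}{\sqrt n}\sum_{k \in U}(I_k-\pi_k)x_k, \qquad
s(x)=\sqrt{V\{Z(x)\}}, \qquad
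m_4(x)=\frac1n\sum_{k \in U}\pi_kx_k^4 .
\]

\noindent Let $V_k=\pi_1+\cdots+\pi_k$, with $V_0=0$, and let $r_k \in [0,1)$ be the fractional part of $V_k$. We call unit $l$ \emph{cross-border} if $r_{l-1}+\pi_l \geq 1$, and \emph{ordinary} otherwise. Thus $r_l=r_{l-1}+\pi_l-1$ in the first case, and $r_l=r_{l-1}+\pi_l$ in the second. There are exactly $n$ cross-border units $k_1<\cdots<k_n=N$. For $i=1,\ldots,n$, let $\alpha_{ik}$ be the length of $[V_{k-1},V_k]\cap[i-1,i]$. The $i$-th \emph{microstratum} is $U_i=\{k:\alpha_{ik}>0\}$, and $\sum_{k \in U_i}\alpha_{ik}=1$. Up to units of weight zero, these are the microstrata and the weights of Chauvet (2015).

\section{Ordered pivotal sampling} \label{sec:ops}

\noindent After step $l$, one unit $J_l \leq l$ is pending and carries the residual probability $r_l$. We start from $J_1=1$. At step $l=2,\ldots,N$, unit $J_{l-1}$ meets unit $l$, and one of the two becomes $J_l$. Whatever the past, $J_l=l$ with probability
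\begin{equation} \label{eq:q}
q_l=\begin{cases}
\pi_l/r_l & \text{if $l$ is ordinary},\\
(1-\pi_l)/(1-r_l) & \text{if $l$ is cross-border}.
\end{cases}
\end{equation}
The other unit is rejected if $l$ is ordinary, and selected if $l$ is cross-border. At the end $J_N$, which carries $r_N=0$, is rejected. Note that (\ref{eq:q}) gives $q_1=1$, in agreement with $J_1=1$. \\

\noindent Chauvet (2015) describes the same algorithm one microstratum at a time. Indeed, $1-q_l=r_{l-1}/r_l$ at an ordinary step, and these ratios telescope. The opponent of $k_i$ is therefore drawn among the unit left over from the previous microstratum and the ordinary units of $U_i$, proportionally to their current probabilities. In the notation of that paper, $S_i=J_{k_i-1}$, $L_i=J_{k_i}$ and $q_{k_i}=(1-a_i-b_i)/(1-b_i)$ for $i<n$. Step $N$ selects unit $N$ with probability $\pi_N$, and so completes the proportional draw in $U_n$.

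\begin{prop} \label{prop1}
Let $M>0$, and suppose that $|x_k| \leq M$ for all $k$. On the complex disc $|t|<1/(3M)$, there is a holomorphic function $\Lambda$ such that
\[
E\exp\Big(t\sum_{k \in S}x_k\Big)=e^{\Lambda(t)}, \qquad \Lambda(0)=0, \qquad |\Lambda(t)| \leq n .
\]
\end{prop}

\begin{proof}
Let $D=\{z \in \mathbb{C}: |z|^2+1 \leq \frac52\operatorname{Re}z\}$ be the closed disc with diameter $[1/2,2]$. It is convex, and dividing its defining inequality by $|z|^2$ shows that it is invariant under $z \mapsto 1/z$. Hence weighted arithmetic and harmonic means of points of $D$ belong to $D$. The points $z_k=e^{tx_k}$ are in $D$, since $|z_k-1| \leq e^{1/3}-1<1/2$. Put $w_1=z_1$ and, for $l \geq 2$,
\begin{align*}
w_l&=(1-q_l)w_{l-1}+q_lz_l && \text{if $l$ is ordinary},\\
\frac1{w_l}&=\frac{1-q_l}{w_{l-1}}+\frac{q_l}{z_l}, \qquad g_l=q_lw_{l-1}+(1-q_l)z_l && \text{if $l$ is cross-border}.
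\end{align*}
All the $w_l$ and $g_l$ are thus holomorphic functions of $t$ with values in $D$, and they equal $1$ at $t=0$.

Let $P_l$ be the product of the $z_k$ over the units selected up to step $l$. We claim that
\begin{equation} \label{eq:prod}
E(P_l)=\prod_{i:\,k_i \leq l}g_{k_i} \qquad \text{and} \qquad E(P_l\,z_{J_l})=w_l\,E(P_l).
\end{equation}
This holds for $l=1$, since $P_1=1$. Assume it for $l-1$. If $l$ is ordinary, then $P_l=P_{l-1}$, and
\[
E(P_l\,z_{J_l})=\{(1-q_l)w_{l-1}+q_lz_l\}E(P_{l-1})=w_lE(P_l).
\]
If $l$ is cross-border, the selected unit is $J_{l-1}$ with probability $q_l$ and $l$ otherwise, so that $E(P_l)=g_lE(P_{l-1})$. For both outcomes $P_l\,z_{J_l}=P_{l-1}z_{J_{l-1}}z_l$. As $w_{l-1}z_l=w_lg_l$, we get
\[
E(P_l\,z_{J_l})=w_{l-1}z_lE(P_{l-1})=w_lE(P_l).
\]
This proves (\ref{eq:prod}).

Take $\Lambda=\sum_{i=1}^n\log g_{k_i}$, with the principal logarithm, so that $e^{\Lambda}=E(P_N)$. On $D$ we have $|\log z| \leq 1$, because $|\log|z|| \leq \log 2<0.7$ and $|\arg z| \leq \arcsin(3/5)<0.7$. Hence $|\Lambda| \leq n$.
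\end{proof}

\noindent We also need two variance bounds. Both are known: the lower one is Proposition 3 of Chauvet (2015), and a sharper upper one is given by Chauvet and Ruiz-Gazen (2017). We derive them together from a single expression for $\Delta_{kl}$, a compact form of the formulas in Chauvet (2012).

\begin{prop} \label{prop2}
We have $E(I_k)=\pi_k$, $\Delta_{kl} \geq 0$ and $\sum_{l:\,l \neq k}\Delta_{kl}=d_k$. For every $x \in \mathbb{R}^N$,
\begin{equation} \label{eq:var}
(1-\pi_M)^2\sum_{i=1}^n\sum_{k<l \in U_i}\alpha_{ik}\alpha_{il}(x_k-x_l)^2
\;\leq\; n\,s(x)^2 \;\leq\; 2\sum_{k \in U}\pi_kx_k^2 .
\end{equation}
\end{prop}

\begin{proof}
Step $l$ moves an amount of probability $\delta_l$ from unit $J_{l-1}$ to unit $l$. If $l$ is ordinary, $\delta_l$ equals $r_{l-1}$ or $-\pi_l$. If $l$ is cross-border, it equals $r_{l-1}-1$ or $1-\pi_l$. In each case the first value has probability $q_l$. Given the past, $\delta_l$ therefore has mean $0$ and the non-random variance
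\[
v_l=\begin{cases}
r_{l-1}\pi_l & \text{if $l$ is ordinary},\\
(1-r_{l-1})(1-\pi_l) & \text{if $l$ is cross-border}.
\end{cases}
\]
These moves turn each $\pi_k$ into $I_k$, so $\sqrt n\,Z(x)=\sum_{l=2}^N\delta_l(x_l-x_{J_{l-1}})$. The terms of this sum are centered and uncorrelated. Hence $E(I_k)=\pi_k$, and
\begin{equation} \label{eq:syg}
n\,s(x)^2=\sum_{k<l}v_l\Pr(J_{l-1}=k)\,(x_k-x_l)^2 .
\end{equation}
Comparing the coefficients of these two quadratic forms gives $\Delta_{kl}=v_l\Pr(J_{l-1}=k) \geq 0$ for $k<l$, and $\sum_{l:\,l \neq k}\Delta_{kl}=d_k$. The upper bound follows from $(x_k-x_l)^2 \leq 2x_k^2+2x_l^2$.

Now let $k<l$ both belong to $U_i$. Then $i-1<V_k \leq V_{l-1}<i$. In particular, the pair determines $i$, and the units strictly between $k$ and $l$ are ordinary. By telescoping,
\[
\Delta_{kl}=v_l\,q_k\prod_{k<j<l}\frac{r_{j-1}}{r_j}=(q_kr_k)\,\frac{v_l}{r_{l-1}} .
\]
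The factor $q_kr_k$ either equals $\pi_k$ or is at least $(1-\pi_k)r_k$, while $\alpha_{ik} \leq \min(\pi_k,r_k)$. The factor $v_l/r_{l-1}$ either equals $\pi_l$ or is at least $(1-\pi_l)(1-r_{l-1})$, while $\alpha_{il} \leq \min(\pi_l,1-r_{l-1})$. Thus $\Delta_{kl} \geq (1-\pi_M)^2\alpha_{ik}\alpha_{il}$. Keeping only such pairs in (\ref{eq:syg}) gives the lower bound.
\end{proof}

\section{A design-based central-limit theorem} \label{sec:tcl}

\noindent Here the $y_k$ are fixed. The assumptions are those of Chauvet (2015), with constants $f_1<1$, $C_1$ and $C_2>0$:
\begin{itemize}
\item[H1:] $\pi_M \leq f_1$.
\item[H2:] $\displaystyle \sum_{k \in U}\pi_k\Big(\check y_k-\frac{t_y}{n}\Big)^4 \leq C_1\frac{N^4}{n^3}$.
\item[H3:] $\displaystyle \sum_{i=1}^n\sum_{k \in U_i}\alpha_{ik}\Big(\check y_k-\sum_{l \in U_i}\alpha_{il}\check y_l\Big)^2 \geq C_2\frac{N^2}{n}$.
\end{itemize}

\begin{theo}[Chauvet, 2015, Theorem 1] \label{theo1}
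Under ordered pivotal sampling, (H1)--(H3) imply that
\[
\frac{\hat t_{y\pi}-t_y}{\sqrt{V(\hat t_{y\pi})}} \longrightarrow \mathcal N(0,1) \quad \text{in distribution}.
\]
\end{theo}

\begin{proof}
For $x \in \mathbb{R}^N$ and $u \in \mathbb{R}$, put
\[
\rho(x,u)=\big|Ee^{\ii uZ(x)}-e^{-u^2s(x)^2/2}\big|.
\]
Let $M>0$ be such that $\theta=3M|u|/\sqrt n \leq 1/2$.

\medskip
\noindent\emph{Bounded values.} Suppose that all $|x_k| \leq M$, and expand the function of Proposition \ref{prop1} as $\Lambda(t)=\sum_{j \geq 1}c_jt^j$. Differentiating at $0$ gives $c_1=\sum_k\pi_kx_k$ and $c_2=n\,s(x)^2/2$, and Cauchy's inequality gives $|c_j| \leq n(3M)^j$. At $t=\ii u/\sqrt n$, this yields
\[
Ee^{\ii uZ(x)}=e^{-u^2s(x)^2/2+R} \qquad \text{with} \qquad |R| \leq n\sum_{j \geq 3}\theta^j \leq 2n\theta^3 .
\]
The exponent has non-positive real part, since the left-hand side has modulus at most $1$. The exponential is $1$-Lipschitz on the left half-plane, so $\rho(x,u) \leq 2n\theta^3$.

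\medskip
\noindent\emph{Truncation.} For an arbitrary $x$, write $x=x'+x''$ with $x'_k=x_k1(|x_k| \leq M)$. Then $E|Z(x)-Z(x')| \leq s(x'')$ and $|s(x)-s(x')| \leq s(x'')$. The maps $a \mapsto e^{\ii a}$ and $a \mapsto e^{-a^2/2}$ are $1$-Lipschitz on $\mathbb{R}$, so $\rho(x,u) \leq \rho(x',u)+2|u|s(x'')$. By the upper bound in (\ref{eq:var}),
\begin{equation} \label{eq:trunc}
\rho(x,u) \leq \frac{54M^3|u|^3}{\sqrt n}+3|u|\Big\{\frac1n\sum_{k:\,|x_k|>M}\pi_kx_k^2\Big\}^{1/2}.
\end{equation}
The quantity in braces is at most $m_4(x)/M^2$. Choosing $M=n^{1/8}$, we obtain for every $x$
\begin{equation} \label{eq:main}
\rho(x,u) \leq n^{-1/8}\big\{54|u|^3+3|u|\sqrt{m_4(x)}\big\} \qquad \text{if } |u| \leq n^{3/8}/6 .
\end{equation}

\noindent\emph{Use of the assumptions.} Take $x_k=(n/N)(\check y_k-t_y/n)$. As the sample has size $n$, we have $Z(x)=\sqrt n\,(\hat t_{y\pi}-t_y)/N$. Assumption (H2) says that $m_4(x) \leq C_1$. The $i$-th term in (H3) equals $\sum_{k<l \in U_i}\alpha_{ik}\alpha_{il}(\check y_k-\check y_l)^2$, so (H1), (H3) and (\ref{eq:var}) give $s(x)^2 \geq (1-f_1)^2C_2$. For fixed $\lambda \in \mathbb{R}$, the number $u=\lambda/s(x)$ is thus bounded, and (\ref{eq:main}) shows that $Ee^{\ii\lambda Z(x)/s(x)} \to e^{-\lambda^2/2}$. L\'evy's continuity theorem ends the proof.
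\end{proof}

\section{A model-assisted central-limit theorem} \label{sec:model}

\noindent Inequality (\ref{eq:main}) holds for every $x$, so it may be averaged over a random population. Consider the model
\begin{equation} \label{eq:model}
y_k=\beta\pi_k+\pi_k\epsilon_k, \qquad E(\epsilon_k)=0, \qquad V(\epsilon_k)=\sigma^2 .
\end{equation}
The $\pi_k$ are deterministic, and the sample is drawn independently of the $\epsilon_k$, which may depend on one another. Write $\operatorname{Cov}^+$ for the positive part of a covariance. We assume, with constants $C_3$, $C_4>0$ and $C_5$:
\begin{itemize}
\item[H2b:] $\displaystyle \sum_{k \in U}\pi_kE(\epsilon_k^4) \leq C_3\frac{N^4}{n^3}$.
\item[H3b:] $\displaystyle \sum_{i=1}^n\sum_{k,l \in U_i}\alpha_{ik}\alpha_{il}E(\epsilon_k-\epsilon_l)^2 \geq C_4\frac{N^2}{n}$.
\item[H4:] Each of the following sums is at most $C_5N^3/n^2$:
\[
\sum_{k \neq l}d_kd_l\operatorname{Cov}^+(\epsilon_k^2,\epsilon_l^2), \qquad
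\sum_{k,l,i,j \text{ distinct}}\Delta_{kl}\Delta_{ij}\operatorname{Cov}(\epsilon_k\epsilon_l,\epsilon_i\epsilon_j).
\]
\end{itemize}
In Chauvet (2015), (H4) also bounds a sum over triples of units. That condition is not needed here.

\begin{theo}[Chauvet, 2015, Theorem 2] \label{theo2}
Under model (\ref{eq:model}) and ordered pivotal sampling, (H1), (H2b), (H3b) and (H4) imply that
\[
\frac{\hat t_{y\pi}-t_y}{\sqrt{V(\hat t_{y\pi}-t_y)}} \longrightarrow \mathcal N(0,1) \quad \text{in distribution},
\]
the variance and the distribution being taken jointly over the model and the design.
\end{theo}

\begin{proof}
Take $x_k=(n/N)\epsilon_k$, so that again $Z(x)=\sqrt n\,(\hat t_{y\pi}-t_y)/N$. Given $x$, this variable has mean $0$ and variance $s(x)^2$, so its total variance is $\tau^2=E\{s(x)^2\}$. By (H2b), $E\{m_4(x)\} \leq C_3$. By (H1), (H3b) and (\ref{eq:var}), $\tau^2 \geq (1-f_1)^2C_4/2$. For fixed $\lambda$, we apply (\ref{eq:main}) conditionally on $x$ with $u=\lambda/\tau$, and take expectations:
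\[
Ee^{\ii\lambda Z(x)/\tau}-Ee^{-\lambda^2s(x)^2/(2\tau^2)} \longrightarrow 0 .
\]
It is enough to show that $V\{s(x)^2\} \to 0$. Then $s(x)^2/\tau^2 \to 1$ in probability, and the second expectation tends to $e^{-\lambda^2/2}$.

We have $n\,s(x)^2=A-B$, where $A=\sum_kd_kx_k^2$ and $B=\sum_{k \neq l}\Delta_{kl}x_kx_l$. Expand $V(A)$ and $V(B)$ as sums of covariances. By (H4), the terms whose indices are all distinct contribute at most $C_5n^2/N \leq C_5n$ to each. The other terms of $V(A)$ add up to $\sum_kd_k^2V(x_k^2) \leq C_3n$. For the other terms of $V(B)$, we use
\[
|\operatorname{Cov}(x_kx_l,x_ix_j)| \leq \tfrac12E(x_k^2x_l^2)+\tfrac12E(x_i^2x_j^2).
\]
By Proposition \ref{prop2}, the weights $\Delta_{ij}$ are non-negative, and their sum over the ordered pairs $(i,j)$ that meet $\{k,l\}$ is at most $2(d_k+d_l) \leq 1$. By symmetry, these terms contribute at most
\[
\sum_{k \neq l}\Delta_{kl}E(x_k^2x_l^2) \leq \sum_{k \in U}d_kE(x_k^4) \leq C_3n .
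\]
Therefore $V\{s(x)^2\} \leq 2\{V(A)+V(B)\}/n^2 \leq 4(C_3+C_5)/n$, which tends to $0$.
\end{proof}

\section{Conclusion} \label{sec:conc}

\noindent Both theorems come from inequality (\ref{eq:trunc}), which holds for all inclusion probabilities in $(0,1)$ and all values of the variable of interest. In Theorem \ref{theo1}, assumptions (H1) and (H3) serve only to keep $nV(\hat t_{y\pi})/N^2$ away from zero, and may be replaced by that condition. \\

\noindent Likewise, (H2) serves only in the truncation. With $x_k=(n/N)(\check y_k-t_y/n)$, it may be weakened to
\[
\lim_{M \to \infty}\ \limsup_{n \to \infty}\ \frac1n\sum_{k:\,|x_k|>M}\pi_kx_k^2=0,
\]
as is seen by letting $n$ and then $M$ tend to infinity in (\ref{eq:trunc}). In particular, it suffices that $n^{-1}\sum_k\pi_k|x_k|^p$ be bounded for some $p>2$.

\section*{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{7pt}

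Br\"and\'en, P., and Jonasson, J. (2012). Negative dependence in sampling. \textit{Scand. J. Stat.} \textbf{39} 830--838.

Bryc, W. (1993). A remark on the connection between the large deviation principle and the central limit theorem. \textit{Statist. Probab. Lett.} \textbf{18} 253--256.

Chauvet, G. (2012). On a characterization of ordered pivotal sampling. \textit{Bernoulli} \textbf{18} 1320--1340.

Chauvet, G. (2015). Martingale central-limit theorems for pivotal sampling. arXiv:1510.08895.

Chauvet, G. (2019). Properties of Chromy's sampling procedure. arXiv:1912.10896.

Chauvet, G., and Le Gleut, R. (2021). Inference under pivotal sampling: properties, variance estimation, and application to tesselation for spatial sampling. \textit{Scand. J. Stat.} \textbf{48} 108--131.

Chauvet, G., and Ruiz-Gazen, A. (2017). A comparison of pivotal sampling and unequal probability sampling with replacement. \textit{Statist. Probab. Lett.} \textbf{121} 1--5.

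Deville, J.-C., and Till\'e, Y. (1998). Unequal probability sampling without replacement through a splitting method. \textit{Biometrika} \textbf{85} 89--101.

Ghosh, S., Liggett, T.M., and Pemantle, R. (2017). Multivariate CLT follows from strong Rayleigh property. \textit{Proceedings of ANALCO 2017}. arXiv:1607.03036.

Iagolnitzer, D., and Souillard, B. (1979). Lee-Yang theory and normal fluctuations. \textit{Phys. Rev. B} \textbf{19} 1515--1518.

Lebowitz, J.L., Pittel, B., Ruelle, D., and Speer, E.R. (2016). Central limit theorems, Lee-Yang zeros, and graph-counting polynomials. \textit{J. Combin. Theory Ser. A} \textbf{141} 147--183.

Loonis, V., and Mary, X. (2019). Determinantal sampling designs. \textit{J. Statist. Plann. Inference} \textbf{199} 60--88.

Michelen, M., and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

Srinivasan, A. (2001). Distributions on level sets with applications to approximation algorithms. \textit{Proceedings of the 42nd IEEE Symposium on Foundations of Computer Science}.

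\endgroup

\end{document}
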